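# Feedback Arc Sets in Digraphs on Surfaces and in Digraphs with an Excluded Minor

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Feedback Arc Set problem asks for a cheapest set of arcs whose deletion makes a digraph acyclic. It is NP-hard in general, but the Lucchesi–Younger theorem (1978) leads to a polynomial time algorithm for planar digraphs. Barahona, Fonlupt and Mahjoub (1994) extended this to digraphs without a $K_{3,3}$ minor.

We show that the planar algorithm has no fixed parameter tractable extension to surfaces. The problem is W[1]-hard when parameterized by the genus $g$, and under the Exponential Time Hypothesis it cannot be solved in time $f(g)\cdot n^{o(g/\log g)}$. We also determine its complexity when a complete or complete bipartite graph is excluded as a minor. It is NP-hard without a $K_5$ minor and without a $K_{3,5}$ minor, and polynomial without a $K_{3,4}$ minor.

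## 1 Introduction

A *feedback arc set* of a digraph is a set of arcs that meets every directed cycle. Finding one of minimum weight is the *Feedback Arc Set* problem, also studied as Maximum Acyclic Subgraph and as Linear Ordering. It appears on Karp's list of NP-complete problems [13]. On planar digraphs, however, it can be solved in polynomial time, by the min-max theorem of Lucchesi and Younger [15] and its algorithmic versions, such as that of Frank [8]. This is one of the classical examples where planarity removes NP-hardness. See [1] for a recent account of feedback set problems in planar graphs.

It is natural to ask how far beyond the plane this result extends. Grötschel, Jünger and Reinelt [11] solved the problem whenever the cycle inequalities describe the associated polytope. Barahona, Fonlupt and Mahjoub [3] proved that this is the case for digraphs without a $K_{3,3}$ minor. (Minors, genus and treewidth always refer to the underlying undirected graph.) Bounded treewidth is handled by dynamic programming [4].

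Max-Cut, which is also polynomial on planar graphs, has two further extensions. It is polynomial on graphs without a $K_5$ minor [2]. For polynomially bounded weights it can be solved in time $2^{O(g)}\cdot n^{O(1)}$ on graphs of genus $g$ [9], so it is *fixed parameter tractable (FPT)* in the genus. To our knowledge, it was open whether either extension exists for Feedback Arc Set.

In this paper we answer both questions negatively. Feedback Arc Set is W[1]-hard parameterized by the genus $g$, even for unweighted digraphs that are given with an embedding. Under the Exponential Time Hypothesis (ETH), the exponent of $n$ must grow almost linearly with $g$. With polynomially bounded weights, the problem is W[1]-hard even when parameterized by the number of arcs that have been added to a planar acyclic digraph. Furthermore, it is NP-hard on digraphs that have neither a $K_5$ minor nor a $K_{3,5}$ minor.

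On the positive side, we extend the polynomial time solvability of [3] from $K_{3,3}$ to $K_{3,4}$. Together, these results classify the problem for every excluded complete or complete bipartite graph. We do not decide whether the problem is polynomial on each *fixed* surface; see Section 7.

**New techniques and overview of the paper** Two fixed vertices split any vertex ordering into a low, a middle and a high part. An arc from the high part to the low part crosses two cuts but is paid for only once. In Section 3 we use this to design a grid, called a *panel*, in which the two cuts are forced to meet at a single point. The arc weights determine which meeting points are optimal, so a panel can look up a number in an arbitrary list. Apart from four arcs, a panel is planar and acyclic.

In Section 4 we glue panels together to simulate a constraint satisfaction problem, spending a constant number of handles per constraint. The general plan of placing grid gadgets along a constraint graph is that of Marx [17] and Cohen-Addad et al. [5] for undirected Multiway Cut. Their gadgets do not apply directly, since a bidirected edge costs the same in every ordering.

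In Section 5 we show that duplicating vertices of degree three in a planar graph already makes the problem NP-hard. Section 6 contains the algorithm for $K_{3,4}$, and Section 7 gives some consequences. Definitions and known results are collected in Section 2.

## 2 Preliminaries

Digraphs may have parallel arcs but no loops, and arc weights are non-negative integers. The *genus* of a graph is the least genus of an orientable surface in which it embeds. We write $[m]=\{1,\dots,m\}$. For parameterized complexity, ETH and tree decompositions we refer to [6].

**Orderings** Let $\prec$ be a linear ordering of the vertices of a digraph $D$. An arc $u\to v$ is *backward* if $v\prec u$, and *forward* otherwise. The *cost* of $\prec$ is the total weight of the backward arcs. The minimum cost of an ordering equals the minimum weight $\mathrm{fas}(D)$ of a feedback arc set.

Our constructions contain *rigid* arcs. Their weight is chosen larger than the cost of the orderings that we are looking for, so they are forward in all of these orderings.

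**Lemma 1** *Replace every arc $u\to v$ of weight $\omega$ by $\omega$ internally disjoint directed paths of length two from $u$ to $v$, with arcs of weight one. This does not change $\mathrm{fas}(D)$, does not increase the genus, and creates no new simple minor of minimum degree at least three.*

*Proof:* Fix an ordering of the old vertices and insert the new vertices optimally. Each new path then costs 0 if $u\prec v$, and 1 otherwise. The other claims hold because the operation only deletes, duplicates and subdivides edges. □

Hence a hardness proof with polynomially bounded weights carries over to unweighted simple digraphs.

Two orderings of sets $A$ and $B$ that agree on $A\cap B$ have a common extension to $A\cup B$. Indeed, in each of the gaps determined by $A\cap B$, we can list the elements of $A\setminus B$ first and those of $B\setminus A$ next. This gives the following form of the dynamic program in [4].

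**Proposition 2** *Let $T$ be a graph of bounded treewidth. Suppose that the cost of an ordering of $V(T)$ is a sum of explicitly given terms, each depending only on the relative order of the vertices of a clique of $T$. Then a cheapest ordering can be found in polynomial time.*

*Proof:* Take a rooted tree decomposition of bounded width, and assign each term to a bag that contains its clique. For every bag and every ordering of that bag, compute the least possible sum of the terms assigned to the subtree. Since compatible orderings have a common extension, the children of a bag can be optimized independently. □

**Constraint satisfaction** A *binary CSP* consists of a simple graph $\Gamma$ without isolated vertices, a domain $\{0,\dots,q\}$ with $q\ge1$, and a relation $R_e\subseteq\{0,\dots,q\}^2$ for every edge $e$. Each edge is given as an ordered pair $e=(u,v)$. A *solution* assigns a value $x_v$ to every vertex such that $(x_u,x_v)\in R_e$ for all $e=(u,v)$. We write $k=|E(\Gamma)|$.

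**Theorem 3 ([16, 14, 6])** *Assume ETH, and let $f$ be a computable function. Then binary CSP cannot be solved in time $f(k)\cdot q^{o(k/\log k)}$, and for planar $\Gamma$ it cannot be solved in time $f(k)\cdot q^{o(\sqrt k)}$. Unconditionally, the planar case is W[1]-hard parameterized by $k$.*

The first bound is due to Marx [16]; see also [14]. The planar statements are the hardness of Grid Tiling [6, Chapter 14], which is a binary CSP on a square grid.

## 3 Panels and a bound for their cost

Fix integers $q,m\ge1$, and put
$$M=4q+1,\qquad Q=(m+2)M .$$
All panels will share two vertices $s$ and $t$.

**Definition 4** *Let $c_1,\dots,c_m\in\{0,\dots,q\}$. The* panel *with this list has a vertex $(i,j)$ for every row $i\in\{0,\dots,2m+1\}$ and every column $j\in\{0,\dots,q+1\}$. Its arcs are as follows.*

- *For $0\le j\le q$, the* row arc at position $j$ *joins $(i,j)$ and $(i,j+1)$. It points towards column $q+1$ if $i$ is even, and towards column $0$ if $i$ is odd. Its weight is $M+2(q-j)$ in rows $0$ and $2m+1$, and $M$ in all other rows.*

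- *There is a* column arc *$(i,j)\to(i+1,j)$ for all $i\le 2m$ and all $j$. It is rigid if $i$ is even or $j=q+1$. Otherwise $i=2y-1$ for some $y\in[m]$, and we say that the arc has* level *$y$. Its weight is $Q+c_y$ if $j=0$, it is $3$ if $1\le j\le c_y$, and it is $5$ if $j>c_y$.*

- *There are four rigid* terminal arcs:
$$t\to(0,0),\qquad (2m+1,0)\to s,\qquad s\to(0,q+1),\qquad (2m+1,q+1)\to t .$$

Consider an ordering in which all rigid arcs are forward. Then $s\prec t$, and all of column $q+1$ lies between $s$ and $t$. Call a panel vertex *low* if it precedes $s$, *high* if it follows $t$, and *middle* otherwise. The vertex $(0,0)$ is high and the vertex $(2m+1,0)$ is low.

The next lemma shows that a cheapest ordering selects an index $y$ in column $0$, and displays the number $c_y$ in both the first and the last row.

**Lemma 5** *In every ordering in which all rigid arcs are forward, the backward arcs of a panel have total weight at least $2Q-1$. If equality holds, then there is a $y\in[m]$ such that*

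1. *the arc of level $y$ is the only backward arc in column $0$, and*
2. *in each of the rows $0$ and $2m+1$, the arc at position $c_y$ is the only backward arc.*

*Proof:* We may assume that the total weight is less than $2Q$. Column $0$ is a directed path from a high to a low vertex, so it contains a backward arc. It cannot contain two, because each weighs at least $Q$. Let $y$ be the level of this arc. Then $(i,0)$ is high for $i\le 2y-1$ and low for $i\ge 2y$.

Each of the $y$ even rows $0,2,\dots,2y-2$ runs from a high to a middle vertex. Each of the $m-y+1$ odd rows $2y+1,\dots,2m+1$ runs from a middle to a low vertex. So each of these $m+1$ rows contains a backward arc. One more backward row arc would raise the total weight to at least $Q+(m+2)M=2Q$. Therefore these rows contain exactly one backward arc each, and all other rows contain none.

In particular, row $2y$ has only forward arcs and ends in a middle vertex. Row $2y-1$ has only forward arcs and starts in a middle vertex. Hence

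$$\text{row } 2y \text{ has no high vertex, and row } 2y-1 \text{ has no low vertex.}\tag{1}$$

Let $\alpha$ and $\beta$ be the positions of the backward arcs in rows $0$ and $2m+1$, respectively. Then $(0,j)$ is high for $j\le\alpha$, and $(2m+1,j)$ is low for $j\le\beta$. For $j\in[q]$, let $z_j$ be the weight of the backward arcs in column $j$, increased by 2 if $j>\alpha$, and by another 2 if $j>\beta$. These increases account for the extra weights $2(q-\alpha)$ and $2(q-\beta)$ in the two outer rows. The total weight of the backward arcs is thus
$$Q+c_y+(m+1)M+\sum_{j=1}^q z_j. \tag{2}$$

By (1), if $j\le\alpha$ then column $j$ has a backward arc between rows $0$ and $2y$. Likewise, if $j\le\beta$ then it has a backward arc between rows $2y-1$ and $2m+1$. There are three cases.

- If $j>\max(\alpha,\beta)$, then $z_j\ge4$.
- If $\min(\alpha,\beta)<j\le\max(\alpha,\beta)$, then $z_j\ge 3+2=5$.
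- If $j\le\min(\alpha,\beta)$, then either column $j$ has at least two backward arcs and $z_j\ge6$, or its only backward arc has level $y$. In the latter case $z_j=3$ for $j\le c_y$, and $z_j=5$ for $j>c_y$.

So for $j\le c_y$ we have $z_j\ge3$, with equality only if $j\le\min(\alpha,\beta)$. For $j>c_y$ we have $z_j\ge4$, with equality only if $j>\max(\alpha,\beta)$. It follows that $\sum_j z_j\ge 4q-c_y$, and that equality implies $\alpha=\beta=c_y$. Substituting in (2) gives the lower bound $Q+(m+1)M+4q=2Q-1$, together with the statement on equality. □

## 4 Constructing hard instances on surfaces

Consider a binary CSP whose graph $\Gamma$ is embedded in an orientable surface $\Sigma$. We may assume that no relation is empty. Put $m=(q+1)^2$. Repeating pairs if necessary, write each relation as a list
$$R_e=\{(a^e_1,b^e_1),\dots,(a^e_m,b^e_m)\}.$$
We construct a digraph $D$ out of panels. Every panel *belongs to* a vertex of $\Gamma$, and has a sign that serves only to obtain the embedding.

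**Panels for the edges** For every edge $e=(u,v)$ take two panels. The first is positive, belongs to $u$, and has list $a^e_1,\dots,a^e_m$. The second is negative, belongs to $v$, and has list $b^e_1,\dots,b^e_m$. Identify the vertices $(i,0)$ of these two panels, for every $i$.

**Gluing around the vertices** For every vertex $v$, arrange its panels in a linear sequence that follows the clockwise order of the edges at $v$, starting anywhere. Between two consecutive panels of equal sign, insert a *filler* panel of the opposite sign. It belongs to $v$, and its list contains every number in $\{0,\dots,q\}$.

Where a positive panel is followed by a negative one, identify their rows $2m+1$, vertex by vertex. Where a negative panel is followed by a positive one, identify their rows $0$.

Only vertices are identified: every panel keeps its own arcs, so parallel arcs arise. Identified vertices have equal coordinates $(i,j)$. Let $N\le4k$ be the number of panels, and give the rigid arcs weight $2QN$. The size of $D$ and all its weights are polynomial in $k$ and $q$.

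**Lemma 6** *The CSP has a solution if and only if $\mathrm{fas}(D)\le N(2Q-1)$.*

*Proof:* Take an ordering of cost at most $N(2Q-1)$. All rigid arcs are forward, so equality holds in Lemma 5 for every panel. Thus every panel has an index $y$ and a value $c_y$.

Parallel arcs are either all forward or all backward. Consecutive panels of a vertex $v$ share row $0$ or row $2m+1$, so they have the same value. Let $x_v$ be the common value of the panels of $v$. The two panels of an edge $e=(u,v)$ share column $0$, so they have the same index $y$. Therefore $(x_u,x_v)=(a^e_y,b^e_y)\in R_e$.

Conversely, let $x$ be a solution. For every panel belonging to a vertex $v$, choose an index $y$ with $c_y=x_v$, using the same index for the two panels of an edge. Declare the vertex $(i,j)$ of this panel to be

- high if $j\le x_v$ and $i\le 2y-1$,
- low if $j\le x_v$ and $i\ge2y$, and
- middle if $j>x_v$.

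In column $0$ the classes depend only on $y$, and in rows $0$ and $2m+1$ they depend only on $x_v$. So identified vertices receive the same class.

List the low vertices first, then $s$, the middle vertices, $t$, and finally the high vertices. Within each class sort lexicographically by $(i,(-1)^ij)$, breaking ties arbitrarily. Every row or column arc increases this key, so arcs within a class are forward. The terminal arcs are forward as well.

The backward arcs of a panel are therefore the arcs of level $y$ in columns $0,\dots,c_y$, and the arcs at position $c_y$ in the rows $0,2,\dots,2y-2$ and $2y+1,2y+3,\dots,2m+1$. Their total weight is
$$(Q+c_y)+3c_y+(m+1)M+4(q-c_y)=2Q-1 .$$
Summing over all panels proves the claim. □

**Lemma 7** *The digraph $D-\{s,t\}$ is acyclic, and an embedding of it in $\Sigma$ can be found in polynomial time.*

*Proof:* It is acyclic because every arc increases $(i,(-1)^ij)$.

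Thicken the vertices of $\Gamma$ to disjoint discs and its edges to disjoint bands. In the disc of $v$, draw the panels of $v$ in clockwise order, as disjoint sectors of an annulus along the boundary. Rows are drawn radially with column $0$ on the outside, and a panel of an edge faces the band of that edge. Let the row number increase clockwise in positive panels and counterclockwise in negative panels.

Now the rows that have to be identified face each other, across the gap between consecutive sectors. The two panels of an edge have opposite signs and $\Sigma$ is orientable, so their columns $0$ appear in matching order at the two ends of the band. Hence all pairs of vertices that have to be identified can be joined by non-crossing auxiliary edges. Contracting a spanning forest of the auxiliary edges, and deleting the rest of them, gives the embedding. □

**Theorem 8** *Let $f$ be any computable function.*

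1. *Feedback Arc Set is W[1]-hard parameterized by $g$, for unweighted simple digraphs that are given with an embedding in an orientable surface of genus $g$. Assuming ETH, it cannot be solved in time $f(g)\cdot n^{o(g/\log g)}$.*
2. *With polynomially bounded weights, it is W[1]-hard parameterized by $r$, for digraphs that are given with $r$ arcs whose deletion leaves a planar acyclic digraph. Assuming ETH, it cannot be solved in time $f(r)\cdot n^{o(\sqrt r)}$.*

*Proof:* A graph $\Gamma$ with $k$ edges embeds in a surface of genus $k$, using one handle for each edge. The digraph $D$ has $4N\le16k$ terminal arcs. Starting from the embedding of Lemma 7, we add a handle for each of them, and obtain an embedding of $D$ in a surface of genus at most $17k$. After applying Lemma 1, the number of vertices is still polynomial in $k$ and $q$. The first statement now follows from Lemma 6 and Theorem 3.

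If $\Gamma$ is planar, we take $\Sigma$ to be the sphere. Deleting the at most $16k$ terminal arcs then leaves a planar acyclic digraph. The second statement follows from the planar part of Theorem 3. □

## 5 Hardness for digraphs without a $K_5$ or $K_{3,5}$ minor

We reduce from Vertex Cover in planar graphs, which is NP-hard [10]. As in Karp's reduction [13], an edge is represented by a potential directed cycle. The new ingredient is a vertex gadget that transmits one decision to all incident edges while remaining almost planar.

Let $\Gamma$ be a simple plane graph without isolated vertices, and let $\tau(\Gamma)$ be the size of its smallest vertex cover. For a vertex $x$ of degree $d$, the *block* of $x$ has a vertex $c$, and vertices $u_i,w_i,p_i,p'_i$ for every $i\in[d]$. Its arcs are

- the rigid arcs $u_i\to p_i$, $u_i\to p'_i$, $c\to p_i$ and $w_i\to p'_i$, for $i\in[d]$;
- the rigid arcs $w_i\to u_{i+1}$, for $i\in[d-1]$;
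- the arcs $p_i\to w_i$ and $p'_i\to c$ for $i\in[d]$, and the arc $c\to u_1$, all of weight one.

Superscripts will indicate the block. Number the edges at every vertex clockwise. If $xy$ is the $i$th edge at $x$ and the $j$th edge at $y$, add the rigid arcs $w^x_i\to u^y_j$ and $w^y_j\to u^x_i$. The rigid weight is $2|E(\Gamma)|+|V(\Gamma)|+1$. Call the resulting digraph $D_\Gamma$.

**Lemma 9** $\mathrm{fas}(D_\Gamma)=2|E(\Gamma)|+\tau(\Gamma)$.

*Proof:* Let $S$ be a vertex cover. We list the vertices of $D_\Gamma$ in three groups.

1. First come the vertices $w_i$ of all blocks of $S$.
2. Next come the blocks outside $S$, each in the order $c,u_1,p_1,w_1,p'_1,u_2,p_2,w_2,p'_2,\dots$.
3. Last come the remaining vertices of the blocks of $S$. In each such block we list all $u_i$, then all $p'_i$, then $c$, then all $p_i$.

In a block outside $S$, only the $d$ arcs $p'_i\to c$ are backward. In a block of $S$, only the $d$ arcs $p_i\to w_i$ and the arc $c\to u_1$ are backward. An arc $w^x_i\to u^y_j$ between blocks is forward, because $x\in S$ or $y\in S$. So the cost is $2|E(\Gamma)|+|S|$.

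Conversely, take an optimal ordering. By the above, all its rigid arcs are forward. The $d$ cycles $c\to p_i\to w_i\to p'_i\to c$ of a block are arc-disjoint, so the block has at least $d$ backward arcs. Let $S$ be the set of vertices of $\Gamma$ whose block has more. The cost is at least $2|E(\Gamma)|+|S|$, so it suffices to show that $S$ is a vertex cover.

Consider a block outside $S$. Each of its $d$ cycles has exactly one backward arc, and $c\prec u_1$. Suppose that $c\prec u_i$. Then $c\prec p'_i$, so $p'_i\to c$ is backward, and hence $p_i\to w_i$ is forward. This gives $u_i\prec p_i\prec w_i$, and also $c\prec u_{i+1}$ if $i<d$. By induction, $u_i\prec w_i$ for all $i$.

An edge $xy$ with no end in $S$ would now give $u^x_i\prec w^x_i\prec u^y_j\prec w^y_j\prec u^x_i$, which is impossible. □

Call two vertices *twins* if they have degree three and the same neighbors. A simple graph of minimum degree at least three is *robustly non-planar* if, for every family of disjoint pairs of twins, deleting one vertex of each pair leaves a non-planar graph. The empty family is allowed.

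Every non-planar graph of minimum degree at least three without twins is robustly non-planar, and $K_5$ is an example. So is $K_{3,5}$: it has at most two disjoint pairs of twins, so a $K_{3,3}$ always remains.

**Lemma 10** *The digraph $D_\Gamma$ has no robustly non-planar minor.*

*Proof:* Let $G$ be the underlying graph of $D_\Gamma$, with all triangles $cu_iw_i$ added. The neighbors of $p_i$ and of $p'_i$ are the three vertices of this triangle.

Let $G_1$ be obtained from $G$ by deleting all vertices $p'_i$. We claim that $G_1$ is planar. Draw each block as a fan with center $c$ and rim $u_1,w_1,u_2,w_2,\dots$ in clockwise order, and put $p_i$ inside the triangle $cu_iw_i$. Along an edge $xy$ of $\Gamma$, the vertex $w^x_i$ then faces $u^y_j$, and $u^x_i$ faces $w^y_j$. So the edges between blocks can be added without crossings.

Let $H$ be a minor of $G$ of minimum degree at least three. Choose branch sets for $H$ whose union is minimal. Suppose that a vertex $p$ of the form $p_i$ or $p'_i$ lies in a branch set with more than one vertex. This set contains a neighbor of $p$, and the neighbors of $p$ form a clique. So removing $p$ preserves the connectivity of the set and all its adjacencies, contradicting minimality. Hence every such $p$ is either unused or forms a branch set by itself.

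If both $p_i$ and $p'_i$ are used, then they represent twins of $H$, because $H$ has minimum degree at least three. Delete from $H$ one vertex of each such pair. The remaining branch sets use at most one of $p_i,p'_i$, for every block and every $i$. They therefore yield a minor of $G_1$, which is planar. □

Lemmas 1, 9 and 10 together give the following theorem.

**Theorem 11** *Feedback Arc Set is NP-hard on unweighted simple digraphs that have no robustly non-planar minor. In particular, it is NP-hard on digraphs with neither a $K_5$ minor nor a $K_{3,5}$ minor.*

## 6 An algorithm for digraphs without a $K_{3,4}$ minor

In this section $G$ denotes the simple underlying graph of the input digraph. A *separation* is a pair $(A,B)$ of vertex sets that cover $V(G)$, such that $A\setminus B$ and $B\setminus A$ are non-empty and have no edges between them. Its *order* is $|A\cap B|$. For a separation of order three, the side $A$ is *flat* if $G[A]$ can be drawn in a disc with $A\cap B$ on the boundary.

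We use two structural results. Kamiński [12] applied the first of them to Max-Cut. The *torso* of a bag in a tree decomposition is obtained from the subgraph induced by the bag, by turning its intersection with each adjacent bag into a clique.

**Theorem 12 ([21, 7])** *Let $H$ be a minor of a graph that can be drawn in the plane with at most one crossing. There is a constant $c_H$ such that, for every graph without an $H$ minor, one can compute in polynomial time a tree decomposition with the following properties: adjacent bags share at most three vertices, and every torso is planar or has treewidth at most $c_H$.*

This applies to $H=K_{3,4}$. Take a cycle $a\,y_1\,b\,y_2\,a'\,y_3\,b'\,y_4$, draw the two chords $aa'$ and $bb'$ inside, and join a vertex outside to $y_1,\dots,y_4$. This drawing has one crossing, and contracting the chords gives $K_{3,4}$.

**Theorem 13 ([20], see also [18])** *Let $X$ be a set of three vertices in a 3-connected graph. Either the graph has a plane embedding with $X$ on one face, or it has a $K_{2,3}$ minor in which each of the three branch sets of the larger class contains one vertex of $X$.*

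The gluing argument in the next lemma is the one used by Moore [18].

**Lemma 14** *Let $G$ be 3-connected and without a $K_{3,4}$ minor.*

1. *Every separation of order three has a flat side.*
2. *If $|X|=3$ and $G-X$ has at least three components, then $X\cup C$ is flat for every component $C$.*

*Proof:* Let $(A,B)$ be a separation with $X=A\cap B$ of size three. Adding a triangle on $X$ to $G[A]$ gives a 3-connected graph. If $A$ is not flat, Theorem 13 yields a $K_{2,3}$ minor of this graph, rooted at $X$. The added edges join branch sets of the same class, so the minor exists in $G[A]$.

If $B$ is not flat either, the two rooted minors combine to a $K_{3,4}$ minor. This proves the first statement. For the second, note that every component of $G-X$ is adjacent to all of $X$. A rooted $K_{2,3}$ minor in $G[X\cup C]$, together with two other components, again gives a $K_{3,4}$ minor. □

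The *table* of a side $A$ with $X=A\cap B$ lists, for each ordering of $X$, the least cost of the arcs with an end in $A\setminus X$, over all extensions of that ordering to $A$. The table of a flat side can be computed in polynomial time. To do so, enforce the ordering of $X$ by two rigid arcs, draw these outside the disc, and apply the planar algorithm [15, 8].

**Lemma 15** *Feedback Arc Set can be solved in polynomial time if $G$ is 3-connected and has no $K_{3,4}$ minor.*

*Proof:* We may assume that $G$ is not planar. Suppose first that deleting some set $X$ of three vertices leaves at least three components. By Lemma 14 we can compute the table of $X\cup C$ for every component $C$, and then try the six orderings of $X$. So assume that deleting three vertices always leaves at most two components.

Compute the decomposition of Theorem 12. Whenever a bag is contained in an adjacent bag, contract the tree edge between them; this preserves the properties of the torsos. Every tree edge now defines a separation, which has order exactly three. Direct the edge away from a flat side, which exists by Lemma 14.

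The directed tree has a sink. Let $Z$ be its bag and $T$ its torso. The sides $A_1,\dots,A_\ell$ that lie beyond the tree edges at the sink are all flat, and each $X_i=A_i\cap Z$ is a triangle of $T$.

We claim that $T$ is not planar. For each $i$, the two components of $G-X_i$ are $A_i\setminus X_i$ and $V(G)\setminus A_i$. The triangles $X_i$ are distinct: if $X_i=X_j$ with $i\neq j$, then $A_i\setminus X_i$, $A_j\setminus X_i$ and $Z\setminus X_i$ would meet three different components. Moreover, $T-X_i$ is connected. Indeed, any two of its vertices are joined by a path in $G-A_i$, and each excursion of this path outside $Z$ can be replaced by an edge of $T$.

In a plane embedding of $T$, the triangles $X_i$ would therefore bound distinct faces. Inserting the flat sides into these faces would give a plane embedding of $G$. This contradiction proves the claim.

So $T$ has bounded treewidth. Compute the tables of $A_1,\dots,A_\ell$. Since compatible orderings have a common extension, it remains to find an ordering of $Z$ that minimizes the cost of the arcs inside $Z$ plus the corresponding table entries. Proposition 2 does this. □

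**Theorem 16** *Feedback Arc Set, with arbitrary non-negative integer weights, can be solved in polynomial time on digraphs without a $K_{3,4}$ minor.*

*Proof:* Every directed cycle lies within a 2-connected component of $G$ or on a bridge of $G$, so we may assume that $G$ is 2-connected. If $G$ has at most three vertices or is 3-connected, we are done.

Otherwise choose a separation $(A,B)$ of order two with $A$ inclusion-minimal, and let $A\cap B=\{a,b\}$. Both $G[A]+ab$ and $G[B]+ab$ are 2-connected minors of $G$. By minimality, the first is a triangle or is 3-connected. So we can compute the two entries of the table of $A$, each time enforcing the order of $a$ and $b$ with a rigid arc.

Delete $A\setminus B$. Add an arc $a\to b$ whose weight is the entry for $b\prec a$, and an arc $b\to a$ whose weight is the entry for $a\prec b$. This preserves the optimum, and an optimal ordering of the new digraph extends to one of the old digraph. Each such step removes a vertex and at most doubles the total weight. Hence repeating it takes polynomial time. □

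## 7 Extensions and open problems

**Complete and complete bipartite minors** Our results cover all excluded minors of these two kinds.

**Corollary 17** *Let $H$ be a complete or complete bipartite graph. On digraphs without an $H$ minor, Feedback Arc Set is solvable in polynomial time if $H$ is planar, $K_{3,3}$ or $K_{3,4}$. It is NP-hard otherwise.*

*Proof:* Excluding a planar graph bounds the treewidth [19], so Proposition 2 applies. Theorem 16 covers $K_{3,3}$ and $K_{3,4}$. Every remaining $H$ contains $K_5$, $K_{3,5}$ or $K_{4,4}$. These three graphs are robustly non-planar, so Theorem 11 applies. □

The same argument shows that for $H$ of minimum degree at least three and without twins, the problem is polynomial if $H$ is planar and NP-hard otherwise.

**Slowly growing genus** Let $h$ be any computable, non-decreasing and unbounded function. Unless FPT = W[1], Feedback Arc Set has no polynomial time algorithm on $n$-vertex digraphs of genus at most $h(n)$. Indeed, we can add isolated vertices to an instance of genus $g$ until $h(n)\ge g$. The number of added vertices is bounded by a computable function of $g$, so a polynomial time algorithm would give an FPT algorithm, contrary to Theorem 8.

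**Fixed surfaces** Theorem 8 rules out an exponent that is independent of the surface, but it does not rule out a running time of $n^{f(g)}$. We have neither such an algorithm nor an NP-hardness proof for any fixed surface, even the torus. The parameterization by crossing number also remains open, since the terminal arcs of our construction may have to cross many columns of a panel.

## References

[1] T. Bai, Y. Cao, and M. Xiao, *Feedback set problems on bounded-degree (planar) graphs*, arXiv:2605.11407, 2026.

[2] F. Barahona, *The max-cut problem on graphs not contractible to $K_5$*, Oper. Res. Lett., 2 (1983), pp. 107–111.

[3] F. Barahona, J. Fonlupt, and A. R. Mahjoub, *Compositions of graphs and polyhedra IV: Acyclic spanning subgraphs*, SIAM J. Discrete Math., 7 (1994), pp. 390–402.

[4] M. Bonamy, Ł. Kowalik, J. Nederlof, M. Pilipczuk, A. Socała, and M. Wrochna, *On directed feedback vertex set parameterized by treewidth*, in WG 2018; arXiv:1707.01470.

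[5] V. Cohen-Addad, É. Colin de Verdière, D. Marx, and A. de Mesmay, *Almost tight lower bounds for hard cutting problems in embedded graphs*, J. ACM, 68 (2021).

[6] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh, *Parameterized Algorithms*, Springer, 2015.

[7] E. D. Demaine, M. Hajiaghayi, N. Nishimura, P. Ragde, and D. M. Thilikos, *Approximation algorithms for classes of graphs excluding single-crossing graphs as minors*, J. Comput. System Sci., 69 (2004), pp. 166–195.

[8] A. Frank, *How to make a digraph strongly connected*, Combinatorica, 1 (1981), pp. 145–153.

[9] A. Galluccio, M. Loebl, and J. Vondrák, *Optimization via enumeration: a new algorithm for the Max Cut problem*, Math. Program., 90 (2001), pp. 273–290.

[10] M. R. Garey, D. S. Johnson, and L. Stockmeyer, *Some simplified NP-complete graph problems*, Theoret. Comput. Sci., 1 (1976), pp. 237–267.

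[11] M. Grötschel, M. Jünger, and G. Reinelt, *On the acyclic subgraph polytope*, Math. Program., 33 (1985), pp. 28–42.

[12] M. Kamiński, *Max-Cut and containment relations in graphs*, Theoret. Comput. Sci., 438 (2012), pp. 89–95.

[13] R. M. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum, 1972, pp. 85–103.

[14] Karthik C. S., D. Marx, M. Pilipczuk, and U. Souza, *Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof*, in SOSA 2024; arXiv:2311.05913.

[15] C. L. Lucchesi and D. H. Younger, *A minimax theorem for directed graphs*, J. London Math. Soc. (2), 17 (1978), pp. 369–374.

[16] D. Marx, *Can you beat treewidth?*, Theory Comput., 6 (2010), pp. 85–112.

[17] D. Marx, *A tight lower bound for planar multiway cut with fixed number of terminals*, in ICALP 2012, pp. 677–688.

[18] B. Moore, *Rooted graph minors and reducibility of graph polynomials*, arXiv:1704.04701, 2017.

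[19] N. Robertson and P. D. Seymour, *Graph minors. V. Excluding a planar graph*, J. Combin. Theory Ser. B, 41 (1986), pp. 92–114.

[20] N. Robertson and P. D. Seymour, *Graph minors. IX. Disjoint crossed paths*, J. Combin. Theory Ser. B, 49 (1990), pp. 40–77.

[21] N. Robertson and P. D. Seymour, *Excluding a graph with one crossing*, in Graph Structure Theory, vol. 147 of Contemp. Math., AMS, 1993, pp. 669–675.
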